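\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\pr}{\noindent{\bf Proof:}\\ }
\newcommand{\prof}[1]{\noindent{\bf Proof of Theorem \ref{#1}}\\ }
\newcommand{\HF}{\hfill$\diamondsuit$\par\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A short proof of the interpolation formulae for\\ Grand, small and classical Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiorenza, Formica, Gogatishvili, Kopaliani and Rakotoson proved that real interpolation of Grand and small Lebesgue spaces produces Lorentz-Zygmund spaces when the two exponents differ, and $G\Gamma$-spaces when they agree. We give a short, self-contained proof of their three main theorems. The two cases follow from one elementary lemma about the $L^p$ norms of the decreasing rearrangement on the intervals of a partition of $(0,1)$; only the partition changes. No $K$-functional has to be computed, and no reiteration or duality theorem is used.
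\end{abstract}

\tableofcontents

\section{Introduction. Statement of the results}

Given two quasi-normed function spaces $X_0$, $X_1$ and $t>0$, Peetre's functional is
$$K(f,t)=\inf_{f=g+h}\big(\|g\|_{X_0}+t\|h\|_{X_1}\big).$$
On $(0,1]$ we put
$$\lambda(t)=1-\Log t,\qquad d\mu(t)=\frac{dt}{t\,\lambda(t)}.$$
As in \cite{FFGKR}, the space $(X_0,X_1)_{\theta,r;\beta}$ is given by
$$\|f\|_{\theta,r;\beta}=\big\|t^{-\theta}\lambda(t)^\beta K(f,t)\big\|_{L^r(0,1;\frac{dt}t)},$$
and the index $\beta$ is omitted when it is zero. Every space below is the set on which its functional is finite, and equality of spaces includes equivalence of the functionals.

Our functions are real and measurable on a set $\Omega\subset\R^n$ of measure $1$, and $f_*$ denotes the decreasing rearrangement of $|f|$. For $1<p<\infty$, $p'=\frac p{p-1}$ and $\alpha>0$, the Grand Lebesgue space $L^{p),\alpha}$ and the small Lebesgue space $L^{(p,\alpha}$ are given by
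$$\|f\|_{p),\alpha}=\sup_{0<t<1}\lambda(t)^{-\frac\alpha p}\|f_*\|_{L^p(t,1)},\qquad
\|f\|_{(p,\alpha}=\int_0^1\lambda(t)^{\frac\alpha{p'}}\|f_*\|_{L^p(0,t)}\,d\mu(t).$$
The index $\alpha$ is omitted when it is $1$. These spaces originate in \cite{IS,F}, and the above expressions in \cite{FK}. To handle them together, we label each one by its power of $\lambda$:
$$X^{p,-\frac\alpha p}=L^{p),\alpha},\qquad X^{p,0}=L^p,\qquad X^{p,\frac\alpha{p'}}=L^{(p,\alpha}.$$
Thus $X^{p,\gamma}$ is Grand, classical or small according as $\gamma$ is negative, zero or positive.

The three theorems below contain Theorems 1.1, 1.2 and 1.3 of Fiorenza, Formica, Gogatishvili, Kopaliani and Rakotoson \cite{FFGKR}. Their results have since been extended to other couples and parameters (see \cite{AFFGR,AFH,D,DFS,FS}). The contribution of this note is the proof, not the statements.

\begin{theo}\label{t1}\ \\
If $1<p<q<\infty$ and $\alpha>0$, then
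$$\big(L^{p),\alpha},L^q\big)_{1,\infty;-\frac\alpha q}=L^{q),\alpha}.$$
\end{theo}

\begin{defi}{\bf (Lorentz-Zygmund space)}\\
The space $L^{a,r}(\Log L)^\beta$ is given by the functional $\big\|t^{\frac1a}\lambda(t)^\beta f_*(t)\big\|_{L^r(0,1;\frac{dt}t)}$.
\end{defi}

\begin{theo}\label{t2}\ \\
Assume $1<p<q<\infty$, $\gamma,\delta\in\R$, $0<\theta<1$, $1\le r\le\infty$, and put
$\frac1{p_\theta}=\frac{1-\theta}p+\frac\theta q$, $\eta=(1-\theta)\gamma+\theta\delta$. Then
$$\big(X^{p,\gamma},X^{q,\delta}\big)_{\theta,r}=L^{p_\theta,r}(\Log L)^{\eta}.$$
In particular, $\big(L^{p),\alpha},L^{q),\alpha}\big)_{\theta,r}=L^{p_\theta,r}(\Log L)^{-\frac\alpha{p_\theta}}$ for every $\alpha>0$.
\end{theo}

The choices $(\gamma,\delta)=(\frac\alpha{p'},\frac\alpha{q'})$ and $(\frac1{p'},-\frac1q)$ give Theorems 3.4 and 5.1 of \cite{FFGKR} as well. Equal exponents lead to a different scale.

\begin{defi}{\bf (Generalized Gamma space)}\\
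For weights $w_1,w_2$ on $(0,1)$ and $1\le p,r<\infty$, the space $G\Gamma(p,r;w_1,w_2)$ is given by the functional
$$\left[\int_0^1w_1(t)\left(\int_0^tf_*^p(s)w_2(s)\,ds\right)^{\frac rp}dt\right]^{\frac1r}.$$
\end{defi}

\begin{theo}\label{t3}\ \\
Assume $1<p<\infty$, $\gamma<\delta$, $0<\theta<1$, $1\le r\le\infty$. For the couple $(X^{p,\gamma},X^{p,\delta})$,
$$\|f\|_{\theta,r}\approx\Big\|\lambda(t)^{\theta(\delta-\gamma)}\|\lambda^\gamma f_*\|_{L^p(0,t)}\Big\|_{L^r(\mu)}.$$
In particular, taking $\gamma=-\frac1p$, $\delta=\frac1{p'}$ and $r<\infty$,
$$\big(L^{p)},L^{(p}\big)_{\theta,r}=G\Gamma(p,r;w_1,w_2),\qquad w_1(t)=t^{-1}\lambda(t)^{\theta r-1},\quad w_2(t)=\lambda(t)^{-1}.$$
\end{theo}

\section{Notation. A preliminary lemma}

The constants in $\lesssim$ and $\approx$ may depend on the spaces and the fixed parameters, but not on the functions, the variables $s,t,x$ or the indices $j,k\in\{0,1,2,\dots\}$.

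We use two basic properties of rearrangements (see \cite[Chapter 2]{BS}). The first is
\begin{equation}\label{sub}
(g+h)_*(s)\le g_*(s/2)+h_*(s/2).
\end{equation}
The second concerns the \emph{truncation at $s\in(0,1]$}, that is, the splitting $f=g+h$ with $h=\operatorname{sign}(f)\min(|f|,f_*(s))$. It satisfies
\begin{equation}\label{cut}
g_*\le f_*\chi_{(0,s)},\qquad h_*=\min\big(f_*,f_*(s)\big).
\end{equation}
Also, for $\varepsilon>0$, $c_k\ge0$ and $1\le r\le\infty$, the triangle inequality applied to the shifts of $(c_k)$ gives
\begin{equation}\label{conv}
\Big\|\sum_j2^{-\varepsilon|j-k|}c_j\Big\|_{\ell^r}\lesssim\|c_k\|_{\ell^r}.
\end{equation}
A positive sequence $(x_k)$ \emph{decays geometrically} if $\limsup x_{k+1}/x_k<1$. In that case there is $\varepsilon>0$ such that $x_j\lesssim2^{-\varepsilon(j-k)}x_k$ for all $j\ge k$.

Fix $1<p<\infty$ and points $t_k$ with $t_0=1$ and $0<t_{k+1}\le t_k/2$. Put
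$$I_k=(t_{k+1},t_k],\qquad a_k(f)=\|f_*\|_{L^p(I_k)}.$$
Since $f_*$ decreases and $t_k/2\le|I_k|\le t_k$,
\begin{equation}\label{mean}
f_*(t_k)\lesssim t_k^{-\frac1p}a_k(f)\le f_*(t_{k+1}).
\end{equation}

\begin{defi}{\bf (Block weights)}\label{dw}\\
Let $u_k>0$ and $u_{k+1}\approx u_k$. A space $X$ has block weights $(u_k)$ if, for all $f$,
$$\sup_k u_ka_k(f)\lesssim\|f\|_X\lesssim\sum_k u_ka_k(f).$$
\end{defi}

\begin{lem}\label{key}\ \\
Suppose that $X_0$ and $X_1$ have block weights $(u_k)$ and $(v_k)$, and that the sequences $\tau_k=u_k/v_k$ and $v_kt_k^{1/p}$ decay geometrically. Then, for $0<\theta<1$ and $1\le r\le\infty$,
$$\|f\|_{\theta,r}\approx\|c_k\|_{\ell^r},\qquad\text{where }c_k=u_k^{1-\theta}v_k^\theta\,a_k(f).$$
\end{lem}

\pr
First,
\begin{equation}\label{disc}
\|f\|_{\theta,r}\approx\big\|\tau_k^{-\theta}K(f,\tau_k)\big\|_{\ell^r}.
\end{equation}
Indeed, $K(f,s)\le\max(1,s/t)K(f,t)$. From some index $k_0$ on, $\tau_k<1$ and $\tau_{k+1}/\tau_k$ stays in a compact subset of $(0,1)$. For these $k$, the $k$-th term in \eqref{disc} is equivalent to the norm of $t^{-\theta}K(f,t)$ in $L^r(\tau_{k+1},\tau_k;\frac{dt}t)$. The norm over $(\tau_{k_0},1)$ and the terms with $k\le k_0$ are all equivalent to $K(f,1)$.

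By \eqref{conv} and \eqref{disc}, it suffices to find $\varepsilon>0$ such that
\begin{equation}\label{two}
c_k\lesssim\tau_k^{-\theta}K(f,\tau_k)\lesssim\sum_j2^{-\varepsilon|j-k|}c_j.
\end{equation}

\emph{Lower bound.} Let $f=g+h$. If $s\in I_k$, then $s/2\in I_k\cup I_{k+1}$. So \eqref{sub} gives
$$a_k(f)\lesssim a_k(g)+a_{k+1}(g)+a_k(h)+a_{k+1}(h)\lesssim\frac{\|g\|_{X_0}}{u_k}+\frac{\|h\|_{X_1}}{v_k}.$$
Multiply by $\tau_k^{-\theta}u_k$ and take the infimum.

\emph{Upper bound.} Let $f=g+h$ be the truncation at $t_k$. By \eqref{cut}, $a_j(g)$ and $a_j(h)$ never exceed $a_j(f)$, and $a_j(g)=0$ for $j<k$. Moreover, geometric decay and \eqref{mean} give
$$\sum_{j\ge k}v_ja_j(h)\le f_*(t_k)\sum_{j\ge k}v_jt_j^{\frac1p}\lesssim f_*(t_k)\,v_kt_k^{\frac1p}\lesssim v_ka_k(f).$$
Hence $\|g\|_{X_0}\lesssim\sum_{j\ge k}u_ja_j(f)$ and $\|h\|_{X_1}\lesssim\sum_{j\le k}v_ja_j(f)$. Since $u_ja_j(f)=\tau_j^\theta c_j$ and $v_ja_j(f)=\tau_j^{\theta-1}c_j$,
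$$\tau_k^{-\theta}K(f,\tau_k)\lesssim\sum_{j\ge k}\Big(\frac{\tau_j}{\tau_k}\Big)^{\theta}c_j+\sum_{j\le k}\Big(\frac{\tau_k}{\tau_j}\Big)^{1-\theta}c_j.$$
This proves \eqref{two}, because $(\tau_k)$ decays geometrically.\HF

\noindent{\bf Remarks on the method and its sources}\\
In \cite{FFGKR,AFFGR}, the $K$-functional of a couple is first determined up to equivalence, and its terms are then estimated one at a time by weighted Hardy inequalities. The case $p=q$ needs a computation of its own. The more general results of \cite{FS,DFS} rest on Holmstedt type formulae. Here we only use the bounds \eqref{two}, which do not match for a fixed $k$ but have equivalent $\ell^r$ norms. Consequently we do not recover the explicit $K$-functionals found in those papers.

The argument for Lemma \ref{key} is adapted from the classical interpolation of weighted sequence spaces \cite[Theorem 5.6.1]{BL}, with \eqref{sub} and \eqref{cut} in place of linearity. These two devices are standard and also appear in \cite{FFGKR}. The fact that only the fundamental functions matter when $p<q$ is familiar from the interpolation of weighted Lorentz spaces \cite{M,P}. The partition used in Section \ref{critical} comes from \cite[Section 6]{FFGKR}, and Lemma \ref{blocks} is a form of the discretization used there and in \cite{AFFGR,DFS}, following \cite{GHS,GP}; we prove it in full. The saving comes from discretizing the two endpoint spaces \emph{before} interpolating.

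\section{Characterization of the interpolation spaces for $p<q$}

In this section $t_k=2^{-k}$, so that $\lambda\approx1+k$ on $I_k$.

\begin{lem}\label{dyadic}\ \\
Let $1<p,q<\infty$ and $\delta\in\R$. Then
\begin{equation}\label{weak}
t^{\frac1q}\lambda(t)^\delta f_*(t)\lesssim\|f\|_{X^{q,\delta}}\qquad(0<t<1),
\end{equation}
and $X^{q,\delta}$ has block weights $2^{k(\frac1p-\frac1q)}(1+k)^\delta$.
\end{lem}

\pr
The defining formula reads $\|f\|_{X^{q,\delta}}=\rho(f_*)$, where $\rho$ is monotone, homogeneous and countably subadditive on nonnegative measurable functions. Put $\Phi(t)=\rho(\chi_{(0,t]})$. From
$f_*(t)\chi_{(0,t]}\le f_*\le\sum_kf_*(t_{k+1})\chi_{(0,t_k]}$ we get
$$\Phi(t)f_*(t)\le\|f\|_{X^{q,\delta}}\le\sum_k\Phi(t_k)f_*(t_{k+1}).$$
In view of \eqref{mean}, both assertions follow from the known estimate $\Phi(t)\approx t^{\frac1q}\lambda(t)^\delta$, which we now check.

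It is clear for $\delta=0$. For $\delta<0$, we have $\Phi(t)=\sup_{s<t}\lambda(s)^\delta(t-s)^{\frac1q}$; use $\lambda(s)^\delta\le\lambda(t)^\delta$ for one inequality and $s=t/2$ for the other. For $\delta>0$,
$$t^{-\frac1q}\Phi(t)=\int_0^1x^{\frac1q}\lambda(tx)^{\delta-1}\frac{dx}x+\frac{\lambda(t)^\delta-1}\delta
\approx\lambda(t)^{\delta-1}+\big(\lambda(t)^\delta-1\big)\approx\lambda(t)^\delta,$$
because $1\le\lambda(t)\le\lambda(tx)\le\lambda(t)\lambda(x)$.\HF

\prof{t1}
Let $0<t<1$. By \eqref{weak}, $s\,g_*(s)\lesssim\|g\|_{p),\alpha}$. So for any splitting $f=g+h$, \eqref{sub} gives
$$\|f_*\|_{L^q(t,1)}\le g_*(t/2)+2^{\frac1q}\|h\|_{L^q}\lesssim t^{-1}\big(\|g\|_{p),\alpha}+t\|h\|_{L^q}\big).$$
Thus $\|f_*\|_{L^q(t,1)}\lesssim t^{-1}K(f,t)$, and $\|f\|_{q),\alpha}\lesssim\|f\|_{1,\infty;-\frac\alpha q}$.

Conversely, let $\|f\|_{q),\alpha}=1$ and fix $m\in(p,q)$. By \eqref{weak}, $f_*(x)\lesssim x^{-\frac1m}$. Define $s$ by $s^{\frac1p-\frac1m}=t$ and let $f=g+h$ be the truncation at $s$. Then
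$$\|g\|_{p),\alpha}\le\|f_*\|_{L^p(0,s)}\lesssim t,\qquad
\|h\|_{L^q}^q=sf_*^q(s)+\int_s^1f_*^q\le2\int_{s/2}^1f_*^q\le2\lambda(s/2)^\alpha.$$
As $\lambda(s/2)\approx\lambda(t)$, we obtain $K(f,t)\lesssim t\lambda(t)^{\frac\alpha q}$, that is, $\|f\|_{1,\infty;-\frac\alpha q}\lesssim1$.\HF

\prof{t2}
By Lemma \ref{dyadic}, the spaces $X^{p,\gamma}$ and $X^{q,\delta}$ have block weights
$$u_k=(1+k)^\gamma,\qquad v_k=2^{k(\frac1p-\frac1q)}(1+k)^\delta.$$
Since $p<q<\infty$, both $u_k/v_k$ and $v_k2^{-k/p}$ decay geometrically. Lemma \ref{key} gives
$$\|f\|_{\theta,r}\approx\|c_k\|_{\ell^r},\qquad c_k=2^{k(\frac1p-\frac1{p_\theta})}(1+k)^\eta a_k(f).$$
By \eqref{mean}, with $c_{-1}=0$,
$$c_{k-1}\lesssim t^{\frac1{p_\theta}}\lambda(t)^\eta f_*(t)\lesssim c_{k+1}\qquad(t\in I_k).$$
Each $I_k$ has measure $\Log2$ for $\frac{dt}t$. Hence $\|c_k\|_{\ell^r}$ is equivalent to the functional of $L^{p_\theta,r}(\Log L)^\eta$.\HF

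\begin{coro}{\bf (cf.\ \cite[Theorem 3.5]{FFGKR})}\\
For $1<a<\infty$ and $1\le r\le\infty$, one can write $L^{a,r}(\Log L)^\beta=(X_0,X_1)_{\theta,r}$, with $X_0,X_1$ both Grand if $\beta<0$ and both small if $\beta>0$.
\end{coro}

\pr
Choose $1<p<a<q<\infty$ and $\theta$ with $p_\theta=a$. Apply Theorem \ref{t2} to $(L^{p),\alpha},L^{q),\alpha})$ with $\alpha=-a\beta$, or to $(L^{(p,\alpha},L^{(q,\alpha})$ with $\alpha=a'\beta$.\HF

\section{The critical case $p=q$. The space $(X^{p,\gamma},X^{p,\delta})_{\theta,r}$}\label{critical}

We now take $t_k=2^{1-2^k}$. Then $t_{k+1}=t_k^2/2$, $\lambda\approx2^k$ on $I_k$, and $\mu(I_k)\approx1$.

\begin{lem}\label{blocks}\ \\
For $\sigma>0$, $\kappa\in\R$ and $1\le r\le\infty$,
\begin{align}
\Big\|\lambda(t)^{-\sigma}\|f_*\|_{L^p(t,1)}\Big\|_{L^r(\mu)}&\approx\big\|2^{-k\sigma}a_k(f)\big\|_{\ell^r},\label{tail}\\
\Big\|\lambda(t)^{\sigma}\|\lambda^\kappa f_*\|_{L^p(0,t)}\Big\|_{L^r(\mu)}&\approx\big\|2^{k(\sigma+\kappa)}a_k(f)\big\|_{\ell^r}.\label{head}
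\end{align}
\end{lem}

\pr
In each line, call $F(t)$ the function on the left and $(c_k)$ the sequence on the right, with $c_{-1}=0$. For $t\in I_k$,
$$I_{k-1}\subset(t,1]\subset\bigcup_{j\le k}I_j,\qquad I_{k+1}\subset(0,t)\subset\bigcup_{j\ge k}I_j,$$
where $I_{-1}=\emptyset$. For \eqref{tail} and \eqref{head} respectively, this gives
$$c_{k-1}\lesssim F(t)\lesssim\sum_{j\le k}2^{-\sigma(k-j)}c_j,\qquad
c_{k+1}\lesssim F(t)\lesssim\sum_{j\ge k}2^{-\sigma(j-k)}c_j.$$
Take norms, using $\mu(I_k)\approx1$ and \eqref{conv}. The second lower bound omits $c_0$, but $c_0\lesssim c_1$, since $a_0(f)\le f_*(t_1)\lesssim a_1(f)$ by \eqref{mean}.\HF

\prof{t3}
Apply \eqref{tail} with $r=\infty$, and \eqref{head} with $r=1$, $\kappa=0$. Together with the trivial case of $L^p$, they show that
$$\|f\|_{X^{p,\gamma}}\approx\big\|2^{k\gamma}a_k(f)\big\|_{\ell^m},\qquad
m=\begin{cases}\infty&\text{if }\gamma<0,\\ p&\text{if }\gamma=0,\\ 1&\text{if }\gamma>0.\end{cases}$$
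So $X^{p,\gamma}$ has block weights $u_k=2^{k\gamma}$, and likewise $X^{p,\delta}$ has block weights $v_k=2^{k\delta}$. The sequence $u_k/v_k$ decays geometrically because $\gamma<\delta$, and $v_kt_k^{1/p}$ does because $t_{k+1}/t_k\to0$. By Lemma \ref{key},
\begin{equation}\label{final}
\|f\|_{\theta,r}\approx\big\|2^{k\eta}a_k(f)\big\|_{\ell^r},\qquad\eta=\gamma+\theta(\delta-\gamma).
\end{equation}
Now use \eqref{head} with $\sigma=\theta(\delta-\gamma)$ and $\kappa=\gamma$.\HF

\begin{rem}\ \\
For the couple $(L^{p)},L^{(p})$ we have $\eta=\theta-\frac1p$, and the three descriptions in \cite[Theorem 6.2]{FFGKR} can be read off from \eqref{final}. If $\eta<0$, use \eqref{tail} with $\sigma=-\eta$. If $\eta>0$, use \eqref{head} with $\sigma=\eta$ and $\kappa=0$. If $\eta=0$, the description is \eqref{final} itself.
\end{rem}

\end{document}
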